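\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{\scshape Costly Reports with Hidden Motives:\\ The Linear Equilibrium Is Unique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study the Gaussian model of costly misreporting with hidden motives, due to Fischer and Verrecchia (2000) and B\'enabou and Tirole (2006). A seller reports an object's value to a buyer who knows neither that value nor the seller's stake in the price. Work on this model has relied on its linear equilibrium, leaving open whether other equilibria exist. I show that none do. The result allows mixed strategies and arbitrary measurable price functions, and it uses no refinement. When value and motive are positively correlated, the increasing linear equilibrium is the only one with a nondecreasing price, and it is the only one of any kind under an explicit bound on the correlation. As in Onuchic (2021), sellers are sorted by their hidden motives: an overpriced report attracts the sellers who make it worth less.
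\end{abstract}

\section{Introduction}

Many reports can be distorted at a cost, by people whose reasons for distorting them are private. Managers shift earnings across quarters, and investors do not know whether they are about to sell shares or to receive options. Donors give partly to be admired, and observers cannot tell how much they care about admiration. Websites are tuned to search engines by owners who value traffic to different degrees. In each case the audience must separate what the report says about quality from what it says about motive.

The standard model of these situations has two normally distributed private variables, a value and a motive, and a quadratic cost of misreporting. It has an equilibrium in which the report is linear in both variables and the price is linear in the report. The model's predictions are all read off this equilibrium. But signaling games usually have many equilibria, and this one does too when the motive is known: it then admits partial pooling (Guttman, Kadan and Kandel, 2006). Does the model with hidden motives have nonlinear equilibria? To my knowledge, the question has been open since Fischer and Verrecchia (2000) formulated the model.

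Theorem \ref{th:1} answers it. If value and motive are independent, as in the original model, the linear equilibrium is the only equilibrium. I do not assume that the price is continuous or monotone, and I place no restriction on the prices of unused reports. The theorem also covers positive correlation, as in Frankel and Kartik (2019).

The main idea has a parallel in Onuchic (2021), who studies a seller disclosing verifiable evidence. She shows that hidden motives sort sellers by a threshold rule. News that is better than a benchmark is conveyed by sellers who profit much from a sale, and news that is worse is conveyed by those who profit little. I apply a similar rule with the linear equilibrium as the benchmark. If some report is priced furthest above the benchmark, it keeps the sellers with the strongest motives. These sellers exaggerate the most, so the report should have been priced below the benchmark.

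Section \ref{sec:env} describes the model. Section \ref{sec:main} states the theorem and explains the argument, and Section \ref{sec:app} applies it. Complete proofs are in the Appendix.

\subsection{Related Literature}

The model goes back to Prendergast and Topel (1996), Fischer and Verrecchia (2000) and B\'enabou and Tirole (2006). It is developed further by Frankel and Kartik (2019, 2022), Gesche (2021) and Ball (2024). The uniqueness results in this literature compare linear equilibria, or assume a differentiable price. Such restrictions can matter: Ball (2024) constructs nonlinear equilibria in a variant with bounded support and nonnegative gaming ability. In a different Gaussian model, with a known bias and a privately known anchor for the report, Bertomeu (2026) shows that equilibria in a regular class are linear. Here regularity is proved, and proving it is a large part of the work.

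The parallel question for Kyle's (1985) one-period trading model was settled by Monteiro and Tourky (2026), building on McLennan, Monteiro and Tourky (2017). There, noise is added after the informed party acts, which smooths the price. Here the report is observed exactly, so jumps and mass points have to be excluded. My proof does not use their result.

Onuchic (2021) does not consider costly misreporting or its equilibria. Like her argument, Lemma \ref{lem:contract} moves probability across types while holding messages fixed. The lemma is related to the estimates of Caravenna and Daneri (2010) for Lebesgue measure on the faces of a convex function. Comparing a solution with a benchmark at the point of largest gap is the classical maximum principle. I also use a variance inequality of Brascamp and Lieb (1976).

\section{Environment}\label{sec:env}

A seller privately observes a type $\omega=(x,y)\in\R^2$. The first coordinate is the object's \emph{value}. The second is the \emph{profitability} of a higher price, which is the seller's hidden motive. The type is normally distributed, with
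\[
\E x=0,\quad \Var x=1,\quad \E y=\mu,\quad \Var y=\sigma^2>0,\quad \operatorname{Corr}(x,y)=\rho\in[0,1).
\]
The first two conditions are normalizations, and $\mu\in\R$ is arbitrary. The seller sends a report $r\in\R$, the buyer responds with a price $p(r)$, and the seller's payoff is
\begin{equation}\label{eq:pay}
y\,p(r)-\tfrac12(r-x)^2 .
\end{equation}

\medskip\noindent\textbf{Equilibrium.} An equilibrium is a Borel function $p:\R\to\R$ and a possibly mixed strategy, inducing a random report $R$, such that almost surely (i) $R$ maximizes (\ref{eq:pay}) over $r\in\R$, and (ii) $p(R)=\E[x\mid R]$.

\medskip\noindent\textbf{The Linear Equilibrium.} Against a linear price with slope $s$, the seller reports $x+sy$. The buyer's inference from that report is
\[
L_s(r)=\E[x\mid x+sy=r]=k(s)(r-s\mu),\qquad k(s)=\frac{1+\rho\sigma s}{1+2\rho\sigma s+\sigma^2s^2}.
\]
So linear equilibria correspond to solutions of $k(s)=s$. We have $k(0)=1$ and, for $s>0$,
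\[
k(s)>0,\qquad k'(s)=-\frac{\rho\sigma+2\sigma^2s+\rho\sigma^3s^2}{(1+2\rho\sigma s+\sigma^2s^2)^2}<0 .
\]
There is thus one positive solution $b$, and $b<1$. The associated equilibrium is
\[
p^*(r)=L_b(r)=b(r-b\mu),\qquad R^*=x+by .
\]

\section{Equilibrium Reporting}\label{sec:main}

\begin{theorem}\label{th:1}
Consider any equilibrium, and suppose that at least one of the following holds.
\begin{enumerate}
\item The parameters satisfy
\begin{equation}\label{eq:cond}
(1-\rho^2)(1+\rho\sigma)^2\geqslant\rho^2\sigma^2 .
\end{equation}
\item The price function is nondecreasing.
\end{enumerate}
Then $p(r)=p^*(r)$ for every $r$, and $R=R^*$ almost surely. In particular, if value and profitability are independent, the equilibrium is unique for every $\mu$ and $\sigma$.
\end{theorem}

Some restriction is needed under positive correlation. For $\rho=3/4$ and $\sigma=8$, the slope $s=-1/4$ also solves $k(s)=s$, so there is a decreasing linear equilibrium.

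I now sketch the argument. Let $\delta=p-p^*$ be the overpricing relative to the benchmark, and let $z=x+by$ be the seller's benchmark report. Up to terms that do not depend on $r$, the payoff (\ref{eq:pay}) equals
\begin{equation}\label{eq:steer}
y\,\delta(r)-\tfrac12(r-z)^2 .
\end{equation}
Suppose $\delta$ has a positive maximum at $r_0$, and consider the sellers with $z=r_0$. Every such seller with $y>0$ still reports $r_0$, while those with sufficiently negative $y$ may leave for a report with a lower $\delta$. This is the threshold rule. On the line $z=r_0$, a higher profitability means a lower value. So the sellers who remain are worth at most $p^*(r_0)$ on average, which contradicts $\delta(r_0)>0$.

The sketch has three gaps. The price may jump or oscillate. The supremum of $\delta$ may be approached only at infinity. And $r_0$ may be a mass point that also attracts sellers from other lines. The next three propositions close these gaps in turn. Each refers to an equilibrium satisfying the hypothesis of Theorem \ref{th:1}.

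\begin{proposition}\label{pr:1}
The price is continuous and strictly increasing. There are constants $0<\lambda_0<\lambda_1$ such that $\lambda_0\leqslant p(r)/r\leqslant\lambda_1$ whenever $|r|$ is large.
\end{proposition}

The reason is that the average sender of a report $r$ has value $p(r)$ and finds $r$ optimal. All reports closer to $p(r)$ are cheaper for that seller. So they must all be priced below $p(r)$, or all above it, according to the sign of the seller's motive. A jump turns out to be compatible with this only if there are ever larger price reversals further out.

\begin{proposition}\label{pr:2}
If $\sup_r\delta(r)>0$, the supremum is attained.
\end{proposition}

\begin{proposition}\label{pr:3}
The function $\delta$ has no positive global maximum.
\end{proposition}

The hard case in Proposition \ref{pr:3} is a mass point. Its senders fill a convex region, and the senders of neighboring reports lie along the two edges of that region. By continuity, the edges and the region have the same average value. I show that the region must have a strictly lower one.

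\subsection{Which Equilibrium Survives Hidden Motives?}

If the profitability is known to be $\mu$, there is a fully revealing equilibrium with $p(r)=r-\mu$. It coexists with the partially pooling equilibria of Guttman, Kadan and Kandel (2006). An arbitrarily small normal uncertainty about motives removes this multiplicity.

\begin{corollary}[to Theorem \ref{th:1}]\label{cor:1}
Let $\rho=0$. In every equilibrium, $\Var(\E[x\mid R])=b$, which is strictly decreasing in $\sigma$. As $\sigma\to0$, every sequence of equilibrium prices converges pointwise to $r-\mu$, and $R-(x+\mu)\to0$ in probability.
\end{corollary}

\section{Discussion of Two Applications}\label{sec:app}

\noindent\textbf{Earnings Reports.} In Fischer and Verrecchia (2000), a manager observes earnings $x$, equal to firm value plus independent normal noise. The manager has an independent normal stake $\gamma$ and maximizes $\gamma P(r)-\kappa(r-x)^2/2$, where $\kappa>0$ and $P$ is the market's expectation of firm value.

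\medskip\noindent\textbf{Prosocial Behavior.} In B\'enabou and Tirole (2006), an agent has tastes $(t_1,t_2)$ for contributing and for money, and image concerns $(\gamma_1,\gamma_2)$. The two pairs are independent, and each has a nondegenerate normal distribution. Given a reward rate $w$, the agent chooses a contribution $r\in\R$ to maximize
\[
(t_1+wt_2)r-\kappa r^2/2+\gamma_1P_1(r)-\gamma_2P_2(r),
\]
where $P_i(r)$ is the audience's expectation of $t_i$.

\begin{corollary}[to Theorem \ref{th:1}]\label{cor:2}
In both models, every equilibrium coincides almost surely with the linear equilibrium.
\end{corollary}

\noindent\textbf{Scope.} The proof uses normality, and it concerns a buyer who prices the value. I make no claim about negative correlation, or about an audience that prices the motive itself. I also do not claim that (\ref{eq:cond}) is the weakest condition for uniqueness among all equilibria.

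\section*{References}
{\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}
Ball, I. (2024) ``Scoring Strategic Agents.'' arXiv:1909.01888, version of May 2024.

B\'enabou, R., and J. Tirole. (2006) ``Incentives and Prosocial Behavior.'' \emph{American Economic Review}, \textbf{96}: 1652--1678.

Bertomeu, J. (2026) ``Private Languages.'' arXiv:2605.24730.

Brascamp, H. J., and E. H. Lieb. (1976) ``On Extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler Theorems, Including Inequalities for Log Concave Functions, and with an Application to the Diffusion Equation.'' \emph{Journal of Functional Analysis}, \textbf{22}: 366--389.

Caravenna, L., and S. Daneri. (2010) ``The Disintegration of the Lebesgue Measure on the Faces of a Convex Function.'' \emph{Journal of Functional Analysis}, \textbf{258}: 3604--3661.

Fischer, P. E., and R. E. Verrecchia. (2000) ``Reporting Bias.'' \emph{The Accounting Review}, \textbf{75}: 229--245.

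Frankel, A., and N. Kartik. (2019) ``Muddled Information.'' \emph{Journal of Political Economy}, \textbf{127}: 1739--1776.

Frankel, A., and N. Kartik. (2022) ``Improving Information from Manipulable Data.'' \emph{Journal of the European Economic Association}, \textbf{20}: 79--115.

Gesche, T. (2021) ``De-biasing Strategic Communication.'' \emph{Games and Economic Behavior}, \textbf{130}: 452--464.

Guttman, I., O. Kadan, and E. Kandel. (2006) ``A Rational Expectations Theory of Kinks in Financial Reporting.'' \emph{The Accounting Review}, \textbf{81}: 811--848.

Kyle, A. S. (1985) ``Continuous Auctions and Insider Trading.'' \emph{Econometrica}, \textbf{53}: 1315--1335.

McLennan, A., P. K. Monteiro, and R. Tourky. (2017) ``On Uniqueness of Equilibrium in the Kyle Model.'' \emph{Mathematics and Financial Economics}, \textbf{11}: 161--172.

Monteiro, P. K., and R. Tourky. (2026) ``The One-Period Kyle Model Has One Equilibrium.'' arXiv:2607.23585.

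Onuchic, P. (2021) ``Advisors with Hidden Motives.'' arXiv preprint, first posted March 2021.

Prendergast, C., and R. H. Topel. (1996) ``Favoritism in Organizations.'' \emph{Journal of Political Economy}, \textbf{104}: 958--978.
\par}

\section*{Appendix}

\subsection*{Preliminaries}

Let $f$, $c=(0,\mu)$ and $\Sigma$ be the density, mean and covariance matrix of $\omega$. For vectors in $\R^2$, write $\langle\omega,\omega'\rangle=\omega^\top\Sigma^{-1}\omega'$, with norm $\|\cdot\|$. Let $o_r=(r,0)$ and $e_s=(-s,1)$. For $s>0$, let
\[
g_s(r)=\E[\omega\mid x+sy=r]=(L_s(r),M_s(r)),\qquad M_s(r)=\mu+\frac{1-k(s)}{s}(r-s\mu).
\]
This is the orthogonal projection of $c$ on the line $x+sy=r$, so $\langle e_s,g_s(r)-c\rangle=0$. Since $k'<0$, for each compact interval $J\subset(0,\infty)$ and all large $|r|$,
\begin{equation}\label{eq:mono}
L_s(r)\text{ is decreasing in }s\in J\text{ if }r>0,\text{ and increasing if }r<0.
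\end{equation}

Fix an equilibrium and define
\[
W(x,y)=\sup_r\,\big[y\,p(r)+xr-r^2/2\big].
\]
This function is convex and finite almost everywhere, hence finite and continuous everywhere. Finiteness at $(0,\pm y)$ for all $y$ shows that $p$ is locally bounded and $p(r)=o(r^2)$.

If $r$ is optimal for $\omega$, then $(r,p(r))$ is a subgradient of $W$ at $\omega$. So almost every type has a unique optimal report $R(\omega)=\partial W/\partial x$, which is nondecreasing in $x$.

The \emph{cell} $C(r)$ is the set of types for whom $r$ is optimal. It is closed and convex, and it meets the axis $y=0$ exactly at $o_r$. Consequently, a cell with points on both sides of the axis lies in a line.

Say that a probability measure $\pi$ on $\R^2$ \emph{contracts toward} $v$ if the measure $\nu=\pi/f$ satisfies
\begin{equation}\label{eq:contract}
\int\varphi\,d\nu\;\geqslant\;\tau^2\int\varphi\big(v+\tau(\omega-v)\big)\,d\nu(\omega)
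\end{equation}
for all $\tau\in(0,1)$ and all continuous, compactly supported $\varphi\geqslant0$. The inequality then holds for all Borel $\varphi\geqslant0$. The property is preserved when $\pi_n\to\pi$ weakly and $v_n\to v$. Let $\pi_r$ be the distribution of $\omega$ given $R=r$.

\begin{lemma}\label{lem:contract}
For almost every $r$ under the law of $R$, the posterior $\pi_r$ contracts toward every $v\in C(r)$.
\end{lemma}

\begin{proof}
If $C(r)$ has nonempty interior, almost every type in it reports $r$. Then $\pi_r/f$ is a multiple of Lebesgue measure on the convex set $C(r)$, and (\ref{eq:contract}) is immediate. There are countably many such reports. Every other cell meets each horizontal line at most once.

Fix $Y\in\R$ and $\tau\in(0,1)$. Let $E$ be the set of these other reports whose cell contains a point $v_r=(X_r,Y)$. This set is Borel, because the requirement is $Yp(r)-r^2/2=\min_x[W(x,Y)-xr]$ and the right side is continuous in $r$. By revealed preference, $X_r$ is nondecreasing in $r$. On $T=\{\omega:R(\omega)\in E\}$, define
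\[
\Psi(\omega)=v_{R(\omega)}+\tau(\omega-v_{R(\omega)})\in C(R(\omega)).
\]
This map sends height $y$ to height $Y+\tau(y-Y)$. At each height it sends $x$ to $\tau x+(1-\tau)X_{R(x,y)}$, which increases at rate at least $\tau$. By Fubini's theorem, for every Borel $G\geqslant0$,
\[
\tau^2\int_TG(\Psi(\omega))\,d\omega\leqslant\int G(\omega)\,d\omega .
\]
In particular, $\Psi(\omega)$ has a unique optimal report for almost every $\omega\in T$, so $R(\Psi(\omega))=R(\omega)$.

Take $G=\varphi\cdot h(R)$, where $h\geqslant0$ is Borel and vanishes outside $E$. Then
\[
\tau^2\,\E\big[h(R)\varphi(\Psi(\omega))/f(\omega)\big]\leqslant\E\big[h(R)\varphi(\omega)/f(\omega)\big].
\]
As $h$ is arbitrary, (\ref{eq:contract}) holds for $\pi_r$ and $v_r$ at almost every $r\in E$. Let $Y$ and $\tau$ range over the rationals and $\varphi$ over a countable dense family, and take limits.
\end{proof}

\begin{lemma}\label{lem:moment}
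If $\pi$ contracts toward $v$, then $\int\langle\omega-v,\omega-c\rangle\,d\pi\leqslant2$, and its mean $g$ satisfies $\langle g-v,g-c\rangle\leqslant2$. Moreover, $\pi$ is not concentrated on a line that misses $v$.
\end{lemma}

\begin{proof}
We have $f(v+\tau(\omega-v))/f(\omega)=\exp((1-\tau)H_\tau(\omega))$, where
\[
H_\tau(\omega)=\langle\omega-v,\omega-c\rangle-\tfrac{1-\tau}{2}\|\omega-v\|^2 .
\]
Put $\varphi=f$ in (\ref{eq:contract}) and use $e^a\geqslant1+a$ to get $\int H_\tau\,d\pi\leqslant(\tau^{-2}-1)/(1-\tau)$. The functions $H_\tau$ are uniformly bounded below and increase with $\tau$. Letting $\tau\uparrow1$ gives the first claim, and Jensen's inequality gives the second. Finally, if $\pi$ charges a line that misses $v$, then by (\ref{eq:contract}) it charges a distinct parallel line.
\end{proof}

Call $r$ \emph{regular} if $\pi_r$ is supported on $C(r)$, has mean value $p(r)$, and satisfies the conclusion of Lemma \ref{lem:contract}. Almost every type sends a regular report. Let $\mathcal G$ be the closure of $\{(r,p(r)):r\text{ regular}\}$.

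Suppose $r_n$ is regular and $(r_n,p(r_n))\to(r,q)$. By Lemma \ref{lem:moment}, the posteriors $\pi_{r_n}$ have bounded second moments. So a subsequence converges weakly, with convergent means, to a \emph{limit posterior} $\pi$. It contracts toward $o_r$, its mean has the form $(q,m)$, and it is supported on the closed convex set $\{\omega:W(\omega)=yq+xr-r^2/2\}$.

Fix one limit posterior, and hence one number $m$, for each $(r,q)\in\mathcal G$. The type $(q,m)$ lies in the set just described. Therefore
\begin{equation}\label{eq:avg}
2m(q'-q)\leqslant(r'-q)^2-(r-q)^2
\end{equation}
for every $(r',q')$ in the closure of the graph of $p$. Let $\overline p$ and $\underline p$ be the upper and lower semicontinuous envelopes of $p$.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item For every $r$, both $(r,\overline p(r))$ and $(r,\underline p(r))$ belong to $\mathcal G$. In particular, regular reports are dense.
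\item If $(r,q)\in\mathcal G$ and $q\neq r$, then $m\neq0$. Moreover, $m(q'-q)<0$ for every $(r',q')$ in the closure of the graph of $p$ with $r'\neq r$ and $|r'-q|\leqslant|r-q|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, take types $(x_n,y_n)$ with $y_n\downarrow0$ and $|x_n-r|\leqslant y_n$ that send regular reports $r_n$. Optimality gives
\[
y_np(r_n)-\tfrac12(r_n-x_n)^2\geqslant y_n\overline p(r)-\tfrac12y_n^2 .
\]
Since $p$ is locally bounded and subquadratic, $r_n\to r$. Also $p(r_n)\geqslant\overline p(r)-y_n/2$, so $p(r_n)\to\overline p(r)$. For $\underline p$, use $y_n\uparrow0$.

For part 2, taking $r'=q$ in (\ref{eq:avg}) shows $m\neq0$. Also by (\ref{eq:avg}), the strict inequality can fail only if $(r',q')=(2q-r,q)$. In that case every type in the support of $\pi$ weakly prefers $r$ to $2q-r$ at the same price, so its value lies weakly on the same side of $q$ as $r$. The mean value is $q$, so $\pi$ is concentrated on the line $x=q$. This contradicts Lemma \ref{lem:moment}.
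\end{proof}

\subsection*{Proof of Proposition \ref{pr:1}}

\noindent\textbf{Step 1: Growth.} For $(r,q)\in\mathcal G$, Lemma \ref{lem:moment} gives $\langle(q,m)-o_r,(q,m)-c\rangle\leqslant2$. So $(q,m)/r$ stays bounded as $|r|\to\infty$. Let $(\lambda,\eta)$ be any limit point. That inequality, and (\ref{eq:avg}) with $(r',q')=(0,p(0))$, yield
\begin{equation}\label{eq:limit}
\sigma^2\lambda(\lambda-1)-\rho\sigma\eta(2\lambda-1)+\eta^2\leqslant0,\qquad\lambda(1+\eta)\geqslant\tfrac12 .
\end{equation}
Thus $\lambda\neq0$. If $p$ is nondecreasing, then $\lambda>0$.

Suppose instead that (\ref{eq:cond}) holds and $\lambda<0$. Put $a=1-2\lambda>1$ and $N=-\eta$. Then (\ref{eq:limit}) reads
\[
\tfrac14\sigma^2(a^2-1)-\rho\sigma aN+N^2\leqslant0,\qquad N\geqslant a/(a-1).
\]
The first inequality gives $N<\rho\sigma a$, so $\rho>0$ and $a>1+1/(\rho\sigma)$. As a quadratic in $N$, it also requires a nonnegative discriminant, that is, $(1-\rho^2)a^2\leqslant1$. Together these contradict (\ref{eq:cond}).

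So the limit points $\lambda$ form a compact subset of $(0,\infty)$. Since $\underline p\leqslant p\leqslant\overline p$, part 1 of Lemma \ref{lem:sign} gives the bounds on $p(r)/r$.

\medskip\noindent\textbf{Step 2: No reversals.} Call $(r,q)\in\mathcal G$ an \emph{upper reversal} if $q>r$ and $m>0$, and a \emph{lower reversal} if $q<r$ and $m<0$. I show that neither exists.

Let $(r_1,q_1)$ be an upper reversal. By Lemma \ref{lem:sign}, $\overline p<q_1$ on $(r_1,2q_1-r_1]$. By Step 1 and upper semicontinuity, there is a smallest $r_2>r_1$ with $\overline p(r_2)\geqslant q_1$, and $r_2>2q_1-r_1$. Approaching $r_2$ from the left through regular reports gives $(r_2,q_2)\in\mathcal G$ with $q_2\leqslant q_1<r_2$.

Now $2q_2-r_2<r_1<r_2$, so Lemma \ref{lem:sign} applies at $(r_2,q_2)$ and gives $m_2(q_1-q_2)<0$. Hence $q_2<q_1$ and $m_2<0$. We have found a lower reversal with
\[
q_2<q_1\leqslant\overline p(r_2),\qquad r_2>2q_1-r_1,\qquad|r_1-q_2|<|r_2-q_2| .
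\]
The mirror argument, started from $(r_2,q_2)$, gives an upper reversal $(r_3,q_3)$ with
\[
q_3>q_2\geqslant\underline p(r_3),\qquad r_3<2q_2-r_2,\qquad|r_2-q_3|<|r_3-q_3| .
\]
Apply Lemma \ref{lem:sign} at $(r_3,q_3)$ to the point $(r_2,\overline p(r_2))$. It gives $q_3>\overline p(r_2)\geqslant q_1$. Also $r_3<r_1-2(q_1-q_2)$.

Continuing in this way, the odd prices increase and, by the mirror argument, the even prices decrease. Therefore $r_{2j+1}<r_{2j-1}-2(q_1-q_2)$ for every $j$. So $r_{2j+1}\to-\infty$ while $q_{2j+1}\geqslant q_1$, contradicting Step 1. A lower reversal would produce an upper one, so there are no lower reversals either.

\medskip\noindent\textbf{Step 3: Continuity and monotonicity.} Suppose $\underline p(r)<\overline p(r)$. Then $\overline p(r)>r$ or $\underline p(r)<r$. In the first case, apply (\ref{eq:avg}) at $(r,\overline p(r))$ to the point $(r,\underline p(r))$. It gives $m\geqslant0$, so $m>0$ by Lemma \ref{lem:sign}, and we have an upper reversal. The second case gives a lower reversal. Thus $p$ is continuous and $\mathcal G$ is its graph.

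If $p(r)=p(r')=q$ with $r\neq r'$, label the reports so that $|r'-q|\leqslant|r-q|$. Then $q\neq r$, and Lemma \ref{lem:sign} gives $0<0$. So $p$ is injective, and by Step 1 it is strictly increasing. \qed

\subsection*{Proof of Proposition \ref{pr:2}}

Since $p$ is continuous and subquadratic, every type has an optimal report, and the cells have closed graph. I first record two consequences of Lemma \ref{lem:moment} that hold at every report.

\begin{lemma}\label{lem:bary}
For every $r$ and $v\in C(r)$, there is $g=(p(r),m)\in C(r)$ such that
\[
\langle g-o_r,g-c\rangle\leqslant2\quad\text{and}\quad\langle g-v,g-c\rangle\leqslant2 .
\]
\end{lemma}

\begin{proof}
For $\tau\in(0,1)$, the payoff of type $v_\tau=o_r+\tau(v-o_r)$ is, up to a constant, a convex combination of the payoffs of $o_r$ and $v$. So $r$ is its unique optimal report. Take types $\omega_n\to v_\tau$ that send regular reports $r_n$. Then $r_n\to r$. The mean of $\pi_{r_n}$ satisfies the two inequalities with $o_{r_n}$ and $\omega_n$, by Lemmas \ref{lem:contract} and \ref{lem:moment}. These means are bounded. Take limits in $n$, and then as $\tau\uparrow1$.
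\end{proof}

\begin{lemma}\label{lem:line}
If $C(r)$ lies in the line $x+sy=r$ with $s>0$, and contains a point at height $Y>M_s(r)$, then
\[
p(r)\leqslant L_s(r)+\frac{2s}{\|e_s\|^2\,(Y-M_s(r))} .
\]
\end{lemma}

\begin{proof}
The point is $v=g_s(r)+Y'e_s$ with $Y'=Y-M_s(r)$. Write the $g$ of Lemma \ref{lem:bary} as $g_s(r)+te_s$. Then $t(t-Y')\|e_s\|^2\leqslant2$, so $t\geqslant-2/(Y'\|e_s\|^2)$. Finally, $p(r)=L_s(r)-st$.
\end{proof}

\noindent\textbf{Step 1: An estimate for high reports.} Let $S=\limsup_{r\to\infty}p(r)/r\in(0,\infty)$. Take any $z_n\to\infty$ with $p(z_n)/z_n\to S$. Let $r_n$ be optimal for the type $v_n=(-z_n,2z_n/S)$, and define $s_n$ by requiring that $v_n$ lie on the line $x+s_ny=r_n$. I claim that
\begin{equation}\label{eq:tail}
r_n/z_n\to1,\qquad s_n\to S,\qquad p(r_n)/r_n\to S,\qquad p(r_n)\leqslant L_{s_n}(r_n)+O(1/r_n).
\end{equation}

Type $v_n$ maximizes $\Pi_n(r)=(2z_n/S)p(r)-z_nr-r^2/2$, and $\Pi_n(z_n)/z_n^2\to1/2$. For any $\varepsilon>0$, uniformly in $t$,
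\[
\frac{\Pi_n(tz_n)}{z_n^2}\leqslant o(1)+\begin{cases}(1+2\varepsilon/S)\,t-t^2/2&\text{if }t\geqslant0,\\ (2\lambda_0/S-1)\,t-t^2/2&\text{if }t\leqslant0.\end{cases}
\]
The maximum of the second expression over $t\leqslant0$ is below $1/2$. Since $\varepsilon$ is arbitrary, $r_n/z_n\to1$, and hence $s_n\to S$. The inequality $\Pi_n(r_n)\geqslant\Pi_n(z_n)$ then gives $p(r_n)/r_n\to S$.

Let $g$ be given by Lemma \ref{lem:bary} for $r_n$ and $v_n$, and write $\hat g=g_{s_n}(r_n)$. For $v\in\{o_{r_n},v_n\}$, the convex function $\omega\mapsto\langle\omega-v,\omega-c\rangle$ vanishes at $\hat g$ and is at most $2$ at $g$. Therefore
\begin{equation}\label{eq:normals}
\Big\langle\frac{2\hat g-v-c}{r_n},\,g-\hat g\Big\rangle\leqslant\frac{2}{r_n} .
\end{equation}
With $k=k(S)$, the two vectors on the left converge to
\[
n_1=\big(2k-1,\;2(1-k)/S\big),\qquad n_2=\big(2k+1,\;-2k/S\big).
\]
These are linearly independent, and $(1,\rho\sigma)=\alpha_1n_1+\alpha_2n_2$ with
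\begin{align*}
\alpha_1&=k+\rho\sigma S\big(k+\tfrac12\big)>0,\\
\alpha_2&=1-k-\rho\sigma S\big(k-\tfrac12\big)=\frac{S(\rho\sigma+2\sigma^2S+\rho\sigma^3S^2)}{2(1+2\rho\sigma S+\sigma^2S^2)}>0 .
\end{align*}
So for large $n$, the vector $(1,\rho\sigma)$ is a combination, with bounded positive coefficients, of the two vectors in (\ref{eq:normals}). It is the first column of $\Sigma$, so $\langle(1,\rho\sigma),g-\hat g\rangle=p(r_n)-L_{s_n}(r_n)$. This proves (\ref{eq:tail}).

\medskip\noindent\textbf{Step 2: High reports.} Dividing the last part of (\ref{eq:tail}) by $r_n$ gives $S\leqslant k(S)$, so $S\leqslant b$.

Suppose $\sup_{r\geqslant0}\delta(r)$ is positive, possibly infinite, and not attained. Let $z_n$ maximize $\delta$ on $[0,n]$. Then $z_n\to\infty$ and, for some $\theta>0$, eventually $\delta(z_n)\geqslant\theta$. Hence $S=b$ and $p(z_n)/z_n\to b$, so Step 1 applies.

The benchmark report of $v_n$ is $z_n$. By (\ref{eq:steer}), this type strictly prefers $z_n$ to every report in $[0,z_n)$, and $\delta(r_n)\geqslant\delta(z_n)$. So for large $n$ we have $r_n\geqslant z_n$, and hence $s_n\geqslant b$. By (\ref{eq:tail}) and (\ref{eq:mono}), $p(r_n)\leqslant L_b(r_n)+o(1)$. This contradicts $\delta(r_n)\geqslant\theta$.

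\medskip\noindent\textbf{Step 3: Low reports.} Suppose $\sup_{\R}\delta$ is positive and not attained. By Step 2, it exceeds $\sup_{r\geqslant0}\delta(r)$. So there are $\theta>0$ and $z_n\to-\infty$ with $\delta(z_n)=\max_{r\geqslant z_n}\delta(r)\geqslant\theta$.

Let $r_n$ be optimal for $v_n=(z_n-b,1)$. By (\ref{eq:steer}), $r_n\leqslant z_n$ and $\delta(r_n)\geqslant\theta$. The type $v_n$ lies on the line $x+s_ny=r_n$, where $s_n=b+r_n-z_n\leqslant b$.

Take $g=(p(r_n),m_n)$ from Lemma \ref{lem:bary}. Its first inequality gives $|m_n|\leqslant K|r_n|$ for some constant $K$. For large $n$,
\[
p(r_n)-r_n\geqslant p^*(r_n)-r_n\geqslant(1-b)|r_n|/2 .
\]
Since $p$ is increasing, a type with $y\geqslant0$ never reports below its value. So $m_n<0$, and $C(r_n)$ has points on both sides of the axis. It therefore lies in the line $x+s_ny=r_n$, and
\[
s_n=\frac{p(r_n)-r_n}{|m_n|}\geqslant\frac{1-b}{2K} .
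\]
The slopes $s_n$ thus stay in a compact subset of $(0,b]$, so $M_{s_n}(r_n)\to-\infty$. Lemma \ref{lem:line} with $Y=1$, together with (\ref{eq:mono}), gives $p(r_n)\leqslant L_b(r_n)+o(1)$. This again contradicts $\delta(r_n)\geqslant\theta$. \qed

\subsection*{Proof of Proposition \ref{pr:3}}

Suppose $\delta$ has a positive global maximum at $r_0$. Write $C=C(r_0)$, $o=o_{r_0}$ and $e=e_b/\|e_b\|$. By (\ref{eq:steer}), $C$ contains the whole ray $o+\R_+e$. If $C$ has empty interior, Lemma \ref{lem:line} with $Y\to\infty$ gives $p(r_0)\leqslant p^*(r_0)$, a contradiction.

So assume that $C$ has nonempty interior. Then $\pi_{r_0}$ is the prior conditioned on $C$. Also $C\subset\{y\geqslant0\}$ and, since $p$ is increasing, $C\subset\{x\leqslant r_0\}$. Call $r_0-x$ the \emph{exaggeration} of a type. For a vector $u$, let $d(u)$ be the exaggeration of $o+u$, which is linear in $u$. The mean exaggeration on $C$ is
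\[
d_0=r_0-p(r_0)>0 .
\]
The projection $g_b(r_0)$ equals $o+Ae$, where $A=\langle e,c-o\rangle$. Since $\delta(r_0)>0$,
\begin{equation}\label{eq:A}
A\,d(e)=r_0-p^*(r_0)>d_0 ,
\end{equation}
and in particular $A>0$.

For $d(u)>0$ and $\Theta\in\{1,\infty\}$, let $\tau$ have density proportional to $\tau f(o+\tau u)$ on $(0,\Theta)$, and define
\[
D_\Theta(u)=d(u)\,\E\tau .
\]
This is the mean exaggeration along a ray from $o$, under the weights given by polar coordinates. I show that it is at least $d_0$ on the edges of $C$, and strictly larger between them.

\medskip\noindent\textbf{Step 1: The edges.} Take regular reports $r_n\uparrow r_0$ with limit posterior $\pi^-$. It is supported on $C$ and has mean exaggeration $d_0$. Let $S_n$ be the slope of the chord of $p$ between $r_n$ and $r_0$. By revealed preference, $C(r_n)$ lies weakly to the left of the line $x+S_ny=(r_n+r_0)/2$, and $C$ lies weakly to its right.

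Along a subsequence, these lines converge to a line through $o$ that weakly separates $C$ from the support of $\pi^-$. The support therefore lies in this line. Since $d_0>0$, the line contains a point of $C$ with $y>0$ and $x<r_0$. So it has the form $x+s^-y=r_0$ with $s^->0$. Repeating the argument from the right gives $\pi^+$ and $s^+>0$, with
\[
C\subset\{(x,y):s^+y\leqslant r_0-x\leqslant s^-y\},\qquad s^+\leqslant b\leqslant s^- .
\]

Fix either edge, with slope $s$ and limit posterior $\pi$, and parametrize it as $o+te_s$ for $t\geqslant0$. By (\ref{eq:contract}) with $v=o$, the measure $t^{-2}\pi/f$ on $t>0$ gives $\tau B$ at least as much mass as $B$, for every Borel set $B$ and $\tau\in(0,1)$. In the variable $\log t$, its distributional derivative is thus nonpositive, so it has a nonincreasing density. Equivalently, $\pi$ has density $a(t)\,t\,f(o+te_s)$ on $t>0$, with $a$ nonincreasing.

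Hence $\pi$ is a mixture of a point mass at $o$ and of distributions with densities proportional to $t\,f(o+te_s)$ on intervals $(0,T)$, where $T\in(0,\infty]$. Some component with support in $C$ has mean exaggeration at least $d_0$. Put $(u,\Theta)=(Te_s,1)$ if $T<\infty$, and $(u,\Theta)=(e_s,\infty)$ otherwise. Then
\begin{equation}\label{eq:edge}
o+\tau u\in C\ \text{ for all }\tau\in(0,\Theta),\qquad D_\Theta(u)\geqslant d_0 .
\end{equation}

\medskip\noindent\textbf{Step 2: Moving toward the benchmark ray.} Let $u_t=u+te$ for $t\geqslant0$. I claim that $D_\Theta(u_t)>d_0$ for all $t>0$. It suffices to show that the derivative in $t$ is positive whenever $D_\Theta(u_t)=d_0$.

Up to a constant, the log density of $\tau$ is
\[
\log\tau+\tau\langle u_t,c-o\rangle-\tau^2\|u_t\|^2/2 .
\]
Put $B=\langle e,u_t\rangle$, so that $|B|\leqslant\|u_t\|$. Then
\[
\frac{d}{dt}D_\Theta(u_t)=d(e)\,\E\tau+d(u_t)\big[A\Var\tau-B\Cov(\tau,\tau^2)\big].
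\]
If $D_\Theta(u_t)=d_0$, then (\ref{eq:A}) gives $d(e)>d(u_t)\E\tau/A$. Consequently,
\begin{equation}\label{eq:deriv}
\frac{d}{dt}D_\Theta(u_t)>\frac{d(u_t)}{A}\Big[(\E\tau)^2+A^2\Var\tau-AB\Cov(\tau,\tau^2)\Big].
\end{equation}

I now use the inequality of Brascamp and Lieb (1976, Theorem 4.1) in dimension one. If $\xi$ has density $e^{-V}$ on an interval, with $V$ smooth and $V''>0$, then $\Var h(\xi)\leqslant\E[h'(\xi)^2/V''(\xi)]$ for smooth square-integrable $h$.

For $\xi=\|u_t\|\tau$ we have $V''=1+\xi^{-2}$. Taking $h(\xi)=\xi$ gives $\Var\xi\leqslant\E[\xi^2/(1+\xi^2)]$. Taking $h(\xi)=\xi^2$ then gives
\[
\Var(\xi^2)\leqslant4\,\E\frac{\xi^4}{1+\xi^2}=4\Big(\E\xi^2-\E\frac{\xi^2}{1+\xi^2}\Big)\leqslant4(\E\xi)^2 .
\]
That is, $\|u_t\|^2\Var(\tau^2)\leqslant4(\E\tau)^2$. By the Cauchy--Schwarz inequality,
\[
|B\Cov(\tau,\tau^2)|\leqslant2\,\E\tau\sqrt{\Var\tau}.
\]
So the bracket in (\ref{eq:deriv}) is at least $(\E\tau-A\sqrt{\Var\tau})^2\geqslant0$, which proves the claim.

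\medskip\noindent\textbf{Step 3: Averaging over rays.} Since $C$ is closed and convex and contains $o+\R_+e$, we have $C+\R_+e\subset C$. By (\ref{eq:edge}), $o+\tau u_t\in C$ for all $\tau\in(0,\Theta)$ and $t>0$.

Every ray from $o$ strictly between the two edges, other than the benchmark ray, has direction $u_t$ for one of the edges and some $t>0$. The mean exaggeration on its portion $\tau<\Theta$ exceeds $d_0$, by Step 2. Any further points of $C$ on that ray have exaggeration at least $d(u_t)>d_0$.

Integrating in polar coordinates around $o$, the mean exaggeration on $C$ strictly exceeds $d_0$. This is a contradiction. \qed

\subsection*{Proof of Theorem \ref{th:1}}

Propositions \ref{pr:2} and \ref{pr:3} give $p\leqslant p^*$ everywhere. Now replace $(x,y,R)$ by $(-x,-y,-R)$ and $p(r)$ by $-p(-r)$. This yields an equilibrium of the model with parameters $(-\mu,\sigma,\rho)$, which again satisfies the hypothesis of the theorem. Its benchmark price is $-p^*(-r)$, so the same propositions give $p\geqslant p^*$. Hence $p=p^*$, and the unique best response of every type is $x+by$. \qed

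\subsection*{Proof of Corollary \ref{cor:1}}

With $\rho=0$, the slope solves $b+\sigma^2b^3=1$. So $b$ is strictly decreasing in $\sigma$ and tends to $1$ as $\sigma\to0$. Also $\Var p^*(R^*)=b^2(1+\sigma^2b^2)=b$. The claims follow from Theorem \ref{th:1}. \qed

\subsection*{Proof of Corollary \ref{cor:2}}

In the first model, expected firm value given $x$ is $\alpha x$ plus a constant, for some $\alpha>0$. The report depends only on $(x,\gamma)$ and independent randomization, so $P(R)$ equals $\alpha\E[x\mid R]$ plus that constant. Rescale $P$ accordingly and set $y=\alpha\gamma/\kappa$. After normalization, this is the model of Section \ref{sec:env} with $\rho=0$.

In the second model, set $x=(t_1+wt_2)/\kappa$ and write $\E[t_i\mid x]=\alpha_ix+\beta_i$. Set $y=(\alpha_1\gamma_1-\alpha_2\gamma_2)/\kappa$. This variable is independent of $x$, and it has positive variance because $\alpha_1+w\alpha_2=\kappa$.

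As in the Preliminaries, each $P_i$ is locally bounded and subquadratic, and the optimal action is almost surely a function of $(x,\gamma_1,\gamma_2)$. That vector is independent of the regression residuals of $(t_1,t_2)$ on $x$. So on a Borel set $N$ of actions with probability one, $P_i=\alpha_ip+\beta_i$, where $p(r)=\E[x\mid R=r]$. On $N$, the payoff is $\kappa$ times (\ref{eq:pay}), up to terms that do not depend on $r$.

The set $N$ is dense, because agents with image concerns near zero choose actions near $x$. For $r\notin N$, define $p(r)=\limsup_{N\ni r'\to r}p(r')$. The payoff (\ref{eq:pay}) of any action outside $N$ is then a limit of payoffs of actions in $N$. So $(p,R)$ is an equilibrium of the model of Section \ref{sec:env} with $\rho=0$, and Theorem \ref{th:1} applies. \qed

\end{document}
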